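# On Passive Random Advection of Tensors at Dissipative Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the growth of all one-point moments of a tensor field that is advected by a smooth isotropic random flow and is subject to molecular diffusion. In the Batchelor regime, the problem reduces to minimizing one convex function over a box fixed by the symmetry types of the tensor and of its potential. This is proved for any rank, dimension and compressibility, for Gaussian and non-Gaussian renewing flows, and uniformly in the diffusivity. One formula thus covers the ideal stage, the dissipative stage and the crossover. The duality between "tubes" and "sheets" survives dissipation in a changed form: it pairs a differential operator with its adjoint.

## I. Introduction

Passive advection by a smooth random flow is one of the few settings in which intermittency can be calculated. For a Gaussian short-time correlated velocity, Boldyrev and Schekochihin [1] obtained the moments of any frozen-in tensor and found a duality between deformations into tubes and into sheets. Their solution rests on a symmetry that diffusion breaks, and it applies only until the field reaches the dissipative scale.

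The later stage has been treated field by field, following the analysis of linear flows by Zel'dovich *et al.* [2]. Saddle-point calculations give the moments of a scalar and of its gradient [3,4], and of the magnetic field in three-dimensional incompressible flows [5]; see also [6,7]. For the magnetic field in other dimensions or in compressible flows, the results we know of concern the second moment [8–11]. We know of no dissipative counterpart of [1] for a general tensor.

In this paper we derive such a counterpart, Eqs. (7) and (8) below, with matching upper and lower bounds. It applies to any irreducible tensor, either unconstrained or obtained from a potential by a covariant differential operator, and to moments of any positive order. From [2,4,5] we take the solution in Fourier modes, the average over the initial field, and the triangular decomposition of the deformation matrix. The new step is to express the effect of diffusion through highest weights and convexity. This replaces the case-by-case estimates and needs no assumption that the Lyapunov exponents are distinct.

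For the Gaussian flow the minimization is explicit. It gives the higher magnetic moments for any dimension and compressibility, with transitions at definite orders of the moment. It also gives a converse of the antidynamo theorem: in an incompressible flow, the high moments of every such tensor grow unless it is a scalar or a derivative of one.

The result has two limitations. It does not determine subexponential prefactors. Also, it holds at all times for a linear velocity field, while for the nonlinear field of [1] we prove it up to times proportional to the logarithm of the velocity correlation length.

Section II states the master formula and proves its upper half. Section III solves it for the Gaussian flow in the Eulerian and Lagrangian frames. Section IV establishes the duality, and Section V treats passive vectors and higher-rank tensors. The Appendices contain the auxiliary facts, the lower bound, and the extension to the nonlinear flow.

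## II. Master Formula

A tensor field in $d\ge2$ dimensions, with diffusivity $\eta$, obeys

$$\partial_tT+\mathcal L_\xi T=\eta\Delta T,\qquad \xi=\sigma(t)\mathbf x, \tag{1}$$

where $\mathcal L_\xi$ is the Lie derivative. The deformation matrix satisfies $\dot W_t=\sigma W_t$, $W_0=I$. We assume the following about the pieces $U_m(s)=W_{m+s}W_m^{-1}$, where $0\le s\le1$ and $m=0,1,\dots$:

- They are independent and identically distributed.
- Their law is invariant under $U\to OUO^T$, $O\in SO(d)$.
- $K_m=\sup_s\max(\|U_m(s)\|,\|U_m(s)^{-1}\|)$ has finite moments of all orders.

This includes the white-in-time Gaussian flow, as well as renewing flows that need not be Gaussian, incompressible or time-reversible.

We call a vector *ordered* if its entries do not increase, and write $e^z=\mathrm{diag}(e^{z_1},\dots,e^{z_d})$. Let $z(W)$ be the ordered logarithms of the singular values of $W$. Let $w(W)$ be the logarithms of the diagonal entries of $P$ in the Gram–Schmidt decomposition $W=OP$, with $P$ upper triangular. The flow enters only through the generalized Lyapunov exponent (cf. [12])

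$$L(v)=\log\big\langle e^{v\cdot w(W_1)}\big\rangle,\qquad v\in\mathbb R^d, \tag{2}$$

which is smooth and convex. Appendix A shows that, for integer $m$ and bounded $v$,

$$\big\langle e^{v\cdot z(W_m)}\big\rangle\le C\big\langle e^{v\cdot w(W_m)}\big\rangle=Ce^{mL(v)}. \tag{3}$$

It also shows that $\Lambda(\nu)=L(\nu-\theta)$, where $\theta_i=(d+1-2i)/2$, is a symmetric function of $\nu_1,\dots,\nu_d$.

An irreducible tensor transforms by a representation $\tau_\mu$ with ordered highest weight $\mu$ [13]. Adding a real number $s$ to all $\mu_i$ multiplies $\tau_\mu(g)$ by $(\det g)^s$, so densities are included. We use a scalar product in which $\tau_\mu(g^T)=\tau_\mu(g)^T$. Then

$$\|\tau_\mu(e^z)\|=e^{\mu\cdot z}\quad\text{for ordered }z. \tag{4}$$

Once diffusion acts, constraints such as $\nabla\cdot\mathbf B=0$ matter. We therefore take $T(0)=D(\partial)A$, where the potential $A$ is an irreducible tensor of highest weight $u$. The symbol $D(k)$ is a nonzero homogeneous matrix polynomial, covariant in the sense that

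$$D(g^{-T}k)\,\tau_u(g)=\tau_\mu(g)\,D(k),\qquad \det g>0. \tag{5}$$

The entries of $\alpha=u-\mu$ are then non-negative integers (Appendix A). Some examples follow, with exponents denoting repeated entries.

| Field | $\mu$ | $u$ |
|---|---|---|
| Unconstrained tensor ($D=1$) | any | $\mu$ |
| Metric $g_{ij}$ | $(0^{d-1},-2)$ | $\mu$ |
| $h$-th gradient of a scalar | $(0^{d-1},-h)$ | $0$ |
| Closed $p$-form $dA$ | $(0^{d-p},(-1)^p)$ | $(0^{d-p+1},(-1)^{p-1})$ |

The magnetic field is the closed form with $p=d-1$. A reducible tensor is treated component by component.

Let $A$ be a centered homogeneous Gaussian field, independent of the flow, with spectral density $e^{-k^2}$ times the identity. Write $2\eta=e^{-2b}$, so that $b\ge0$ is the logarithm of the ratio of the initial scale to the diffusive one.

Under (1), a Fourier mode with initial wave vector $k$ is multiplied by $\tau_\mu(W_t)\exp(-\eta\int_0^t|W_s^{-T}k|^2ds)$. For a given flow, $T(t,\mathbf x)$ is therefore Gaussian. Up to a constant, its total variance is $V(W_t,M_t)$, where

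$$V(W,M)=\int dk\,e^{-k^TMk}\,\|\tau_\mu(W)D(k)\|_{HS}^2,\qquad M_t=I+e^{-2b}\int_0^tW_s^{-1}W_s^{-T}ds. \tag{6}$$

Hence $\langle|T|^N\rangle$ lies between two constant multiples of $\langle V^{N/2}\rangle$. The function $V$ is decreasing and homogeneous in $M$. Any spectrum lying between two Gaussians thus gives the same moments up to constant factors.

**Main result.** *For every $N>0$ there is a constant $C$ such that, for all $t\ge1$ and all $b\ge0$,*

$$e^{\Phi-C\sqrt t}\le\langle|T(t,\mathbf x)|^N\rangle\le Ce^{\Phi}, \tag{7}$$

$$\Phi=\min_{0\le x_i\le N(\alpha_i+1/2)}\Big[tL(N\mu+x)+b\sum_ix_i\Big]. \tag{8}$$

*In particular, for any $\eta>0$ with $b\ge0$, the long-time growth rate is*

$$\Gamma_N=\lim_{t\to\infty}\frac1t\log\langle|T|^N\rangle=\min_{N\mu_i\le v_i\le N(u_i+1/2)}L(v). \tag{9}$$

Throughout, $C$ denotes constants that depend only on $d$, $N$, $D$ and the law of the flow.

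Put $v=N\mu+x$ and $r=\nabla L(v)$. By convexity, a point $x$ of the box is a minimizer exactly when

$$x_i=0\ \text{ if }\ tr_i+b>0,\qquad x_i=N(\alpha_i+\tfrac12)\ \text{ if }\ tr_i+b<0. \tag{10}$$

The proof will show that realizations with stretching rates $r$ account for the moment to exponential accuracy. In the first case of (10), direction $i$ does not feel diffusion. In the second, it is limited by diffusion. A direction with $tr_i+b=0$ will be called *neutral*.

The ideal rate $L(N\mu)$ corresponds to the corner $x=0$. By (10), it holds as long as $t\,\partial_iL(N\mu)+b\ge0$ for all $i$. This fixes the lifetime of the solution of [1] for each moment.

We now prove the upper bound. Let $m=\lfloor t\rfloor-1$ and $K=K_mK_{m+1}$, which is independent of $W_m$. Keeping only the interval $[m,m+1]$ in (6) gives

$$M_t\ge K^{-2}\big(I+e^{-2b}W_m^{-1}W_m^{-T}\big).$$

Also $\|\tau_\mu(W_tW_m^{-1})\|\le K^C$. By (5), $V(O_1WO_2,O_2^TMO_2)=V(W,M)$ for rotations $O_1,O_2$. Put $z=z(W_m)$ and $y_i=\min(0,z_i+b)$. Monotonicity and homogeneity then give

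$$V(W_t,M_t)\le K^C\,V(e^z,I+e^{-2b-2z})\le K^C\,V(e^z,e^{-2y}).$$

Substitute $k=e^yq$. By (5), $\tau_\mu(e^z)D(e^yq)=\tau_\mu(e^{z-y})D(q)\tau_u(e^y)$. Both $y$ and $z-y=\max(z,-b)$ are ordered, so (4) applies to both factors:

$$V^{1/2}\le CK^C\exp\Big\{\mu\cdot z+\sum_i(\alpha_i+\tfrac12)y_i\Big\}. \tag{11}$$

Since $y_i\le0$ and $y_i\le z_i+b$, every $x$ in the box satisfies $N(\alpha_i+\frac12)y_i\le x_iy_i\le x_i(z_i+b)$. Hence

$$V^{N/2}\le CK^C\exp\Big\{(N\mu+x)\cdot z+b\sum_ix_i\Big\}.$$

Averaging with (3) and minimizing over $x$ gives the upper bound in (7). The lower bound is proved in Appendix B.

## III. Eulerian and Lagrangian Growth Rates

Consider the Gaussian velocity of [1], with correlator $\kappa^{ij}(\mathbf y)\delta(t-t')$. We normalize it as in [10]:

$$\kappa^{ij}(\mathbf y)\simeq\kappa_0\delta^{ij}-\tfrac12(y^2\delta^{ij}+2ay^iy^j).$$

The compressibility parameter ranges from $a=-1/(d+1)$ (incompressible) to $a=1$ (potential). Let $\gamma=d[1+a(d+1)]$. The corresponding linear flow, in the Stratonovich sense, has

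$$\sigma=\sigma'+\epsilon\frac{\gamma}{2d}I,\qquad \langle\sigma'_{ik}(t)\sigma'_{jl}(t')\rangle=\big[\delta_{ij}\delta_{kl}+a(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\big]\delta(t-t'). \tag{12}$$

Here $\epsilon=+1$ in the Eulerian frame and $\epsilon=-1$ in the Lagrangian frame (Appendix C).

The process $w(W_t)$ is continuous with stationary independent increments, so it is a Brownian motion. Its covariance is that of the diagonal of $\sigma'$, namely $(1+a)\delta_{ij}+a$. The symmetry of $\Lambda$ fixes its drift up to a multiple of $(1,\dots,1)$, and $\sum w_i=\log\det W$ fixes that multiple. We recover the known result [1,14]

$$L(v)=\frac{1+a}2\big(|\nu|^2-|\theta|^2\big)+\frac a2\Big(\sum\nu_i\Big)^2+\epsilon\frac\gamma{2d}\sum\nu_i,\qquad \nu=v+\theta. \tag{13}$$

For example, the Eulerian value of $L(4,0,\dots,0)$ is the leading exponent of the moment $B_2$ in [1].

The box in (8) confines each $\nu_i$ to the interval

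$$I_i=[l_i,h_i]=\big[\theta_i+N\mu_i,\ \theta_i+N(u_i+\tfrac12)\big]. \tag{14}$$

Let $\nu_i(c)$ be the point of $I_i$ closest to a number $c$, and choose $c$ to solve

$$(1+a)c+a\sum_i\nu_i(c)+\epsilon\frac\gamma{2d}+\frac bt=0. \tag{15}$$

The left-hand side is continuous, piecewise linear and tends to $\pm\infty$ as $c\to\pm\infty$, so a solution exists. For it, $r_i+b/t=(1+a)(\nu_i(c)-c)$, and conditions (10) hold. Thus $\nu(c)$ is the minimizer, and the neutral directions are those whose intervals contain $c$.

It follows that $\Gamma_N$ is piecewise quadratic in $N$, with transitions when $c$ crosses an endpoint. For incompressible flow, (9) becomes

$$\Gamma_N=\frac d{2(d+1)}\Big[\min_c\sum_{i=1}^d\mathrm{dist}(c,I_i)^2-\frac{d(d^2-1)}{12}\Big]. \tag{16}$$

## IV. Duality

Write $\nu^*=(-\nu_d,\dots,-\nu_1)$. In three dimensions this reflection exchanges tubes and sheets. For the incompressible Gaussian flow, $L(N\mu)=L(N\mu^*)$. In the ideal stage, $p$-forms therefore grow like $(d-p)$-forms, and the magnetic field grows like a scalar gradient. Diffusion destroys this relation, since for $d=3$ the first of these fields grows and the second decays.

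Another relation takes its place. Transposing (5) shows that $D^\dagger(k)=D(k)^T$ is also covariant. We let its field transform by $(\det g)^{-1/2}\tau_u(g)^{-T}$ and its potential by $(\det g)^{-1/2}\tau_\mu(g)^{-T}$. The highest weights are

$$\mu^\dagger=u^*-\tfrac12,\qquad u^\dagger=\mu^*-\tfrac12. \tag{17}$$

By (5), $\tau_\mu(W^{-1})D(q)=D(W^Tq)\tau_u(W)^{-1}$. The substitution $k=W^Tq$ in (6) then gives

$$V_D(W^{-1},WMW^T)=V_{D^\dagger}(W,M). \tag{18}$$

Reversing the flow on $[0,t]$ means $W_s\to W_{t-s}W_t^{-1}$. This sends $W_t$ to $W_t^{-1}$ and conjugates the integral in $M_t$ exactly as in (18). For a white-noise potential, the term $I$ is absent from $M_t$. In that case the variance of $T$ in the reversed flow equals that of the dual field in the original flow, *in every realization and at every time*.

For the smooth potentials of Section II, the duality holds for the growth rates. The reversed flow has the function $\Lambda(-\nu)=\Lambda(\nu^*)$ in place of $\Lambda(\nu)$ (Appendix A). The map $\nu\to\nu^*$ carries the box (14) of $D$ onto the box of $D^\dagger$. Hence

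$$\Gamma_N[D;\ \text{reversed flow}]=\Gamma_N[D^\dagger;\ \text{original flow}]\qquad\text{for all }N>0. \tag{19}$$

The dominant stretching rates are related by $r\to r^*$. If tubes dominate the moments of one field, sheets dominate those of its dual.

The incompressible Gaussian flow is its own reverse. There (19) says that *closed $p$-forms grow like closed $(d+1-p)$-forms*, so diffusion shifts the duality by one degree. In three dimensions the magnetic field is self-dual. Since $r$ is unique for (13), this forces $r=r^*$, that is, $r_2=0$. The dominance of strips found in [5] is therefore a consequence of symmetry.

In a compressible Gaussian flow, reversal exchanges the two frames. For $d=3$, the Eulerian moments of $\mathbf B$ then grow at the same rates as the Lagrangian moments of $\mathbf B/\sqrt\rho$, where $\rho=1/\det W$ is the density.

## V. Passive Vectors

We apply Section III to the magnetic field. In incompressible flows we may shift the weights to $\mu=(1,0,\dots,0)$ and $u=(1,1,0,\dots,0)$.

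First let $d=3$ and $a=-1/4$. Put $\lambda=3/4$, the top Lyapunov exponent, and $\beta=b/\lambda t$. For $N\ge2$, conditions (10) give four successive stages:

| Range of $\beta$ | Minimizer $x$ | $\Phi/\lambda t$ |
|---|---|---|
| $\beta\ge\frac{N+3}3$ | $(0,0,0)$ | $\frac{N(N+3)}3$ |
| $\frac{N+1}3\le\beta\le\frac{N+3}3$ | $(0,0,\frac{N+3-3\beta}2)$ | $\frac{N(N+3)}3-\frac{(N+3-3\beta)^2}{12}$ |
| $\frac{N+4}6\le\beta\le\frac{N+1}3$ | $(0,\,N+1-3\beta,\,N+2-3\beta)$ | $(2N+3)\beta-3\beta^2-1$ |
| $\beta\le\frac{N+4}6$ | $(0,\frac{3N-6\beta}4,\frac N2)$ | $\frac{N(N+8)}{16}+\frac{5N\beta}4-\frac{3\beta^2}4$ |

The first line and, apart from the $\beta^2$ term, the last line were obtained in [5], together with their ranges. The two middle lines describe the crossover, which was not evaluated there.

Next let $d=3$ with arbitrary $a$, in the Eulerian frame, and let $N\ge1$. Now $\mu=(0,-1,-1)$ and $u=(0,0,-1)$. If $aN\le3+8a$, which always holds for $a\le0$, only the second direction is neutral. The minimizer is $v=\big(0,\frac{aN-1-4a}{2(1+2a)},-\frac N2\big)$, and

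$$\Gamma_N=\frac{(1+a)N\,[(1+3a)N+2]-(1+4a)^2}{8(1+2a)}. \tag{20}$$

At $N=2$ this gives $(7-2a)/8$, the known growth rate of the magnetic energy [10,11].

If $aN\ge3+8a$, the first direction is neutral as well. Then $v=(c-1,c,-\frac N2)$ with $c=\frac{aN-1-2a}{2(1+3a)}$, and

$$\Gamma_N=\frac{(1+2a)(N^2-8)}8+\frac N4-\frac{(aN-1-2a)^2}{4(1+3a)}. \tag{21}$$

Thus, for any $a>0$, moments of order above $8+3/a$ are produced by pure compression into sheets, with no stretching.

Finally, consider incompressible flow in $d\ge3$ dimensions. At $N=2$ the intervals (14) abut one another. The sum in (16) is then the sum of squared deviations of the points $\theta_1+2,\theta_2,\dots,\theta_{d-1}$ from $c$, which gives

$$\Gamma_2=\frac{d\,(-d^3+10d^2-9d-16)}{8(d^2-1)}.$$

This is positive for $2.103<d<8.765$, in agreement with [9].

For $N\ge2d-4$, let $j$ be the largest integer with $j\le d-2$ and $j(j+1)\le N+2d$. The mean $c$ of the points $l_1,h_{d-j+1},\dots,h_d$ lies in each of $I_2,\dots,I_{d-j}$ and is at least $h_{d-j+1}$. It is therefore the minimizer, and

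$$\Gamma_N=\frac d{2(d+1)}\Big[\frac{j\,(N+2d-1-j)^2}{4(j+1)}-\frac{d^3-d-j^3+j}{12}\Big]. \tag{22}$$

Here $d-1-j$ directions are neutral. They start to contract one at a time, at the orders $N=j(j+1)-2d$. High moments grow in every dimension $d\ge3$, even where the energy decays. For large $d$, the threshold is $N\sim d^{3/2}/\sqrt3$.

The opposite limit $N\to0$ describes a typical realization. For any field and flow of Section II, with $r=\nabla L(0)$,

$$\frac1t\log|T|\ \to\ \lim_{N\to0}\frac{\Gamma_N}N=\mu\cdot r+\sum_i(\alpha_i+\tfrac12)\min(0,r_i)$$

in probability. The upper estimate follows from (7) and Markov's inequality, and the lower one from the end of Appendix B. For the magnetic field in the incompressible Gaussian flow with $d\ge3$, this rate is

$$\frac d{4(d+1)}\big[2(d-1)-\lfloor d^2/4\rfloor\big].$$

A typical field thus grows exponentially only for $3\le d\le6$, while the mean energy grows up to $d=8$.

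**On tensors of higher rank**

For the metric tensor in the three-dimensional incompressible Gaussian flow, the minimizer is $v=(0,0,-3N/2)$. Diffusion lowers the ideal rate $N(N+3/2)$ to

$$\Gamma_N=\tfrac9{16}N(N+2).$$

More generally, (16) decides which tensors can grow in an incompressible Gaussian flow. The difference $\mu_1-u_d$ is an integer, and there are two cases.

If $\mu_1>u_d$, the gap between $I_1$ and $I_d$ is at least $d-1+N/2$. Hence $\Gamma_N\to+\infty$ quadratically in $N$.

If $\mu_1\le u_d$, all the intervals share a point once $N\ge2(d-1)$. The rate then saturates at $-d^2(d-1)/24$. Since $\Gamma_N/N$ is non-decreasing by Hölder's inequality, all moments decay.

By Pieri's rule [13], an operator (5) exists only if $u_1\ge\mu_1\ge u_2\ge\dots\ge u_d\ge\mu_d$, and it is unique up to a factor. The second case therefore forces $\mu_1=\dots=\mu_{d-1}=u_2=\dots=u_d$. Then $T$ is a repeated gradient, possibly of order zero, of the scalar formed by taking all divergences of $A$.

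Thus *a tensor of the class (5) has exponentially growing moments if and only if it is neither a scalar nor a derivative of a scalar*. Within this class, the mechanism behind Zel'dovich's two-dimensional antidynamo theorem is the only obstruction to growth.

## Appendix A: Random Matrices and Highest Weights

**1. Random walk.** Write $W_m=O_mP_m$ and $\hat U_m=O_m^TU_mO_m$. The rotation $O_m$ depends only on earlier pieces. By isotropy, the $\hat U_m$ are therefore independent copies of $U_0$.

If $Q_m$ is the triangular factor of $\hat U_m(1)$, then $P_{m+1}=Q_mP_m$. Hence $w(W_m)$ is a sum of $m$ independent copies of $w(W_1)$. This gives the equality in (3). The entries of the $m$-th step are at most $\log K_m$ in modulus, so $L$ is finite and smooth.

**2. Singular values.** Let $W=O_1e^zO_2$, and let $O$ be a rotation. The volume spanned by the first $j$ columns of $WO$ is $e^{w_1+\dots+w_j}$, with $w=w(WO)$. By the Cauchy–Binet formula, it lies between $|\Delta_j|e^{z_1+\dots+z_j}$ and $e^{z_1+\dots+z_j}$, where $\Delta_j$ is the leading principal minor of $O_2O$.

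For uniformly distributed $O$, all $|\Delta_j|\ge1/2$ with a fixed positive probability, and then $|w(WO)-z|\le C$. By isotropy, $w(W_mO)$ and $w(W_m)$ have the same law. This gives the inequality in (3).

**3. Symmetry.** Isotropy also gives $e^{\Lambda(\nu)}=\langle\varphi_\nu(W_1)\rangle$, where

$$\varphi_\nu(g)=\int_{SO(d)}e^{(\nu-\theta)\cdot w(gO)}\,dO$$

is Harish-Chandra's spherical function. It is symmetric in $\nu_1,\dots,\nu_d$ and satisfies $\varphi_\nu(g^{-1})=\varphi_{-\nu}(g)$ ([15], Ch. IV, §4). These are the two properties of $\Lambda$ used above.

Since $\Lambda$ is symmetric, smooth and convex,

$$\nu_i\ge\nu_j\quad\Longrightarrow\quad\partial_i\Lambda(\nu)\ge\partial_j\Lambda(\nu). \tag{A1}$$

For $\nu_i>\nu_j$, restrict $\Lambda$ to the segment joining $\nu$ to its transposition. For $\nu_i=\nu_j$, use the symmetry.

**4. The symbol.** Let $e_\mu$ and $e_u$ be unit highest-weight vectors. They are fixed by upper unitriangular matrices. We claim that

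$$\langle e_\mu,D(k)e_u\rangle=c_0\,k_1^{\alpha_1}\cdots k_d^{\alpha_d},\qquad c_0\ne0. \tag{A2}$$

Applying (5) to diagonal $g$ shows that the left-hand side is a multiple of this monomial. Suppose it vanishes identically. For lower unitriangular $g$ we have $\tau_\mu(g)^Te_\mu=e_\mu$, so (5) gives $\langle e_\mu,D(k)\tau_u(g)e_u\rangle=0$ for all $k$.

The vectors $\tau_u(g)e_u$ span the space of potentials. Hence $e_\mu$ is orthogonal to the ranges of all the $D(k)$. These ranges span a nonzero invariant subspace, which contradicts irreducibility. This proves (A2), and shows that the $\alpha_i$ are non-negative integers.

## Appendix B: Lower Bound

Let $x$ be a minimizer in (8), and put $v=N\mu+x$, $\nu=v+\theta$ and $r=\nabla L(v)$. All estimates below are uniform in $b$, because $v$ ranges over a fixed box.

**1. The rates are ordered.** Suppose $r_i<r_{i+1}$. Then $\nu_i<\nu_{i+1}$ by (A1). Moreover, either $tr_i+b<0$ or $tr_{i+1}+b>0$.

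In the first case, (10) gives $\nu_i=h_i\ge h_{i+1}\ge\nu_{i+1}$. In the second, it gives $\nu_{i+1}=l_{i+1}\le l_i\le\nu_i$. Both are contradictions, so $r$ is ordered.

**2. A favorable event.** Let $m=\lfloor t\rfloor$ and $w^{(j)}=w(W_j)$. Following Cramér's method, reweight the probability by $\exp\{v\cdot w^{(m)}-mL(v)\}$. The pieces $\hat U_j$ remain independent. The first $m$ steps of the walk now have mean $r$ and bounded variance, and the $K_j$ have bounded means.

By the inequalities of Kolmogorov and Markov, the event

$$E:\qquad |w^{(j)}-jr|\le C\sqrt t,\qquad K_j\le Ct\qquad(0\le j\le m)$$

has reweighted probability at least $1/2$ when $C$ is large. Its original probability therefore satisfies

$$\Pr(E)\ge\exp\{tL(v)-t\,v\cdot r-C\sqrt t\}. \tag{B1}$$

**3. The triangular factors on $E$.** Write $Q_i=e^{w^{(i+1)}-w^{(i)}}n_i'$, where $n_i'$ is unitriangular and $\|n_i'\|\le K_i^2$. Then $P_mP_j^{-1}=e^{w^{(m)}-w^{(j)}}n_j$, where $n_j$ is the product, over $i=m-1,\dots,j$, of the matrices

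$$e^{-(w^{(i)}-w^{(j)})}\,n_i'\,e^{w^{(i)}-w^{(j)}}.$$

For $p<q$, the $(p,q)$ entry of such a matrix is at most $K_i^2\exp\{-(r_p-r_q)(i-j)+C\sqrt t\}$ in modulus. Since $r$ is ordered, this is at most $e^{C\sqrt t}$.

Any product of $d$ strictly upper triangular matrices vanishes. Expanding $n_j$ therefore gives

$$\|n_j\|\le C\big(te^{C\sqrt t}\big)^{d-1}\le e^{C'\sqrt t}.$$

**4. The variance on $E$.** Let $n=n_0$, so that $P_m=e^{w^{(m)}}n$ and $nP_j^{-1}=e^{-w^{(j)}}n_j$. For $j\le s\le j+1$ we have $W_s^{-1}W_s^{-T}\le K_j^2P_j^{-1}P_j^{-T}$. Consequently

$$nM_tn^T\le e^{C\sqrt t}\Big(I+\sum_{j=0}^me^{-2b-2jr}\Big)\le e^{C'\sqrt t}\,e^{-2y},\qquad y_i=\min(0,tr_i+b).$$

The last step uses $b\ge0$ and the monotonicity of $jr_i$ in $j$.

Next, $V(W_t,M_t)\ge K_m^{-C}V(P_m,M_t)$. Substitute $k=n^Tq$, which has unit Jacobian, and keep a single matrix element in (6). By (5) and (A2),

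$$\langle e_\mu,\tau_\mu(P_m)D(k)e_u\rangle=e^{\mu\cdot w^{(m)}}\langle e_\mu,D(q)\tau_u(n)e_u\rangle=c_0\,e^{\mu\cdot w^{(m)}}\prod_iq_i^{\alpha_i}.$$

The Gaussian integral over $q$ now factorizes, and on $E$

$$V^{1/2}\ge\exp\Big\{t\,\mu\cdot r+\sum_i(\alpha_i+\tfrac12)y_i-C\sqrt t\Big\}. \tag{B2}$$

By (10), $N(\alpha_i+\frac12)y_i=x_i(tr_i+b)$. Hence $V^{N/2}\ge\exp\{t\,v\cdot r+b\sum x_i-C\sqrt t\}$ on $E$. Multiplying by (B1) gives the lower bound in (7).

Steps 3 and 4, up to (B2), use only that $r$ is ordered. They therefore also apply to $r=\nabla L(0)$, which is ordered by (A1). In that case no reweighting is needed, and $\Pr(E)$ is arbitrarily close to one for large $C$. Given the flow, $T$ is Gaussian, so $|T|^2/V$ is bounded below in probability. This gives the lower estimate for the typical rate in Section V.

## Appendix C: Nonlinear Velocity Field

Let $\xi$ be Gaussian and white in time, with spatial correlator $R^2\kappa^{ij}(\mathbf y/R)$. We take $\kappa^{ij}$ smooth, even and isotropic, with bounded derivatives and the expansion of Section III. We show that there is $c>0$ such that, in either frame,

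$$\langle|T|^N\rangle=\langle|T|^N\rangle_{\rm lin}\,\big[1+O(R^{-c})\big],\qquad 1\le t\le c\log R, \tag{C1}$$

uniformly in $b\ge0$. Here "lin" refers to the flow (12). This range includes the dissipative stage whenever $\log R\gg b$.

The solution is given by the method of stochastic characteristics [16]:

$$T(t,0)=\mathbb E_\omega\big[\tau_\mu(J_t)^{-1}\,T(0,Y_t)\big].$$

Here $Y$ is the backward trajectory with molecular noise $\omega$, and $J$ is its Jacobian. The reversed velocity has the same law as $\xi$, and $\partial_j\kappa^{ij}(0)=0$. We may therefore use the Itô equations

$$dY=\xi(ds,Y)+\sqrt{2\eta}\,d\omega,\qquad dJ=\nabla\xi(ds,Y)\,J.$$

Let $X$ be the trajectory from the same point without molecular noise, and let $Z=Y-X$. The initial field is homogeneous and independent of $\xi$, so replacing $T(0,Y_t)$ by $T(0,Z_t)$ does not change the law.

By Lévy's theorem, $S=\int\nabla\xi(ds,X)$ is a matrix Brownian motion with the covariance in (12). We have

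$$dZ=dS\,Z+\sqrt{2\eta}\,d\omega+dm_1,\qquad dJ=(dS+dm_2)J,$$

$$dJ^{-1}=J^{-1}\big(-dS-dm_2+\tfrac\gamma d\,ds\big).$$

By Taylor's formula, the martingales $m_1$ and $m_2$ have quadratic variations growing at rates at most $C|Z|^4/R^2$ and $C|Z|^2/R^2$, respectively.

Let $Z^0$ and $J^0$ solve the same equations with $m_1=m_2=0$. For each fixed $q\ge2$, the Burkholder and Gronwall inequalities bound the $L^q$ norms of $Z$, $J^{\pm1}$, $Z^0$ and $(J^0)^{\pm1}$ by $Ce^{Ct}$. Applied to the differences, they give

$$\|Z-Z^0\|_q+\|J-J^0\|_q+\|J^{-1}-(J^0)^{-1}\|_q\le Ce^{Ct}/R.$$

The increments of the initial field over a distance $\ell$ have $L^q$ norm at most $C\ell$. Let $T^0$ be the field built from $Z^0$ and $J^0$. Jensen's and Hölder's inequalities then give $\|T-T^0\|_q\le Ce^{Ct}/R$.

In Stratonovich form, $dJ^0=dS\,J^0$ has mean strain $-(\gamma/2d)I$. Reversing time shows that $T^0$ is the solution for the linear flow (12) with $\epsilon=+1$.

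Lagrangian averages are Eulerian averages weighted by the density [1], which is exactly $\det J^0$. By Hölder's inequality, the estimate of $T-T^0$ persists under this weight. By Girsanov's theorem, the weight shifts the backward strain by $(\gamma/d)I$, which gives $\epsilon=-1$.

Finally, (7) and (8) imply $\langle|T^0|^N\rangle\ge e^{-Ct}$ uniformly in $b$. For $t\le c\log R$ with $c$ small, the relative error of the moment is at most $C(e^{Ct}/R)^{\min(1,N)}$. This proves (C1).
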